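\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,cite}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\Sph{\mathbb{S}^{n-1}}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\def\TT{\mathcal T}
\def\HH{\mathcal H}
\newcommand\op[1]{\lVert#1\rVert_{op}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Approximation of trained neural networks by Gaussian processes at optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random neural network of infinite width is a Gaussian process, and it remains one under gradient flow. We ask how wide a finite network must be for this description of training to hold. We consider two-layer networks with a smooth activation, trained on $M$ random samples in dimension $n$, where $n^{1+\delta}\le M\le n^{2-\delta}$. If the target has no large nonlinear component depending on two directions, it suffices that the number of weights exceed $M$ by a polylogarithmic factor. This is optimal up to logarithms, and replaces a requirement of order $M^2$. For general targets, order $M^2/n$ weights suffice, again up to logarithms. We also show that, at the optimal width, gradient flow fits arbitrary labels with vanishing error outside a vanishing fraction of the sample.
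\end{abstract}

\section{Introduction}
Much of the theory of over-parameterized networks is a theory of their infinite-width limits. At a random initialization the limit is a Gaussian process \cite{Neal}. During training it follows a linear equation driven by the neural tangent kernel \cite{JGH}, so it is a Gaussian process at every time \cite{Lee}. To apply this theory to an actual network, one has to know how much width it needs.

For networks at initialization, Eldan, Mikulincer and Schramm \cite{EMS} proved the first quantitative central limit theorem in function space. Their bounds have been sharpened and extended in several directions \cite{Klu,FHMNP,BGRS,WAG}. Quantitative Gaussian approximations of trained networks are known for a fixed training set \cite{Arora,MAT}. When the training set grows, the question becomes how the width should compare with the sample size.

Suppose that a two-layer network has $k$ neurons and $n$ inputs, and is trained on $M$ samples. The infinite network fits any labels, so the finite one can imitate it only if its number of weights, $nk$, is at least about $M$. Montanari and Zhong \cite{MZ} showed that this count is correct, up to logarithms, for the \emph{linearized} network. For the network itself there has been a polynomial gap. Improving on \cite{Du}, Oymak and Soltanolkotabi \cite{OS} proved convergence of gradient descent when $nk\gtrsim M^2$, for smooth activations and $n\le M\lesssim n^2$. Their experiments suggest that $nk\gtrsim M$ is enough. The comparison with the linearized network in \cite[Section 5]{BMR} also needs $nk\gtrsim M^2$ at the standard scaling. For ReLU networks, Razborov \cite{Raz} proved convergence at widths roughly linear in $M$. Sizes close to the parameter count have been reached by enlarging or specially designing the initialization \cite{Dan,BAM}, by a single large gradient step on random labels \cite{Dan2}, and by explicit constructions \cite{BELM}.

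The usual analysis of lazy training \cite{COB} shows that the Jacobian of the network hardly changes in operator norm. Near the parameter count, this is false on the ball which the weights are known to stay in. We show instead that the \emph{length} of the gradient obeys a sharp lower bound throughout that ball. This bound leaves so little slack in the energy identity that it determines the trajectory.

In the range $n^{1+\delta}\le M\le n^{2-\delta}$, our results are the following.
\begin{itemize}
\item If $nk\ge M\,\mathrm{polylog}(n)$ and the target has no large nonlinear two-dimensional component, the trained network follows the infinite-width dynamics, both on the sample and as a function on the sphere. Training then does not increase its distance from a Gaussian process, up to $o(1)$. For general targets the same holds when $k\ge (M/n)^2\,\mathrm{polylog}(n)$.
\item If $nk\ge M\,\mathrm{polylog}(n)$, gradient flow approximately fits arbitrary labels.
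\item Both conclusions fail for noisy labels when $nk\log n\ll M$.
\end{itemize}
To our knowledge, these are the first results of this kind for gradient flow, at the standard initialization and scaling, which reach the parameter count. For $M=n^{3/2}$, for example, the required width drops from $n^2$ to about $\sqrt n$.

\paragraph{Organization:} Section \ref{sec:background} describes the model and Section \ref{sec:results} states the results. The lower bound on the gradient is proved in Section \ref{sec:gradient}. In Section \ref{sec:trained} we use it to identify the trained network.

\section{Background}\label{sec:background}
As in \cite{EMS}, let $w_1,\dots,w_k$ be standard Gaussians in $\RR^n$ and let $s_1,\dots,s_k$ be uniform signs, all independent. For a displacement $u=(u_1,\dots,u_k)\in\RR^{k\times n}$ of the weights, put
$$f(u;x)=\frac1{\sqrt k}\sum_{i=1}^k s_i\,\sigma\big((w_i+u_i)\cdot x\big),\qquad x\in\Sph .$$
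Thus $f_0:=f(0;\cdot)$ is the random network of \cite{EMS}. Let $x_1,\dots,x_M$ be independent uniform points of $\Sph$, independent of the network, with labels $y=(y_1,\dots,y_M)$. Write $X$ for the matrix with rows $x_a$, and $g(X)=(g(x_a))_{a\le M}$ for a function $g$. The network is trained by
$$\dot u_t=-\nabla L(u_t),\qquad u_0=0,\qquad L(u)=\tfrac12|f(u;X)-y|^2 .$$
Here $|\cdot|$ is the Euclidean norm, for matrices as well. We write $f_t=f(u_t;\cdot)$ and $r_t=f_t(X)-y$. If $J(u)$ is the derivative of $u\mapsto f(u;X)$, then $\nabla L(u_t)=J(u_t)^\top r_t$. The energy identity gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}L(u_t)=-|\dot u_t|^2,\qquad |u_t|^2\le t\,L(0).
\end{equation}

The neural tangent kernel is $\Theta(x,x')=(x\cdot x')\,\EE[\sigma'(w_1\cdot x)\sigma'(w_1\cdot x')]$. For a function $g$, let $\TT_tg$ be the solution of the infinite-width training equation
$$\partial_t\,\TT_tg(x)=-\sum_{a=1}^M\Theta(x,x_a)\big(\TT_tg(x_a)-y_a\big),\qquad \TT_0g=g .$$
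The map $\TT_t$ is affine. So if $G$ is a Gaussian process independent of the sample, then $\TT_tG$ is a Gaussian process given the sample.

Throughout, $\sigma$ is fixed, is not affine, and has bounded derivatives of orders one to three. For a standard Gaussian $Z$, set
$$\sigma_1=\EE\sigma'(Z),\qquad \sigma_2=\EE\sigma''(Z),\qquad \kappa=\mathrm{Var}(\sigma'(Z))>0 .$$
We assume that $\sigma_1\ne0$, and that either $\sigma_2\neq0$ or $\sigma$ is odd. Examples are $\tanh$, softplus and GELU. Let $V$ be the space of affine functions if $\sigma_2\ne0$, and of linear functions if $\sigma$ is odd. Let $P$ be the orthogonal projection of $L^2(\Sph)$ onto $V$. The norms $\|\cdot\|_p$ refer to the uniform probability measure on $\Sph$.

We abbreviate $\ell=\log n$, fix $\delta>0$, and let $n\to\infty$ with
\begin{equation}\label{eq:regime}
n^{1+\delta}\le M\le n^{2-\delta},\qquad \frac Mn\,\ell^{15}\le k\le e^{\sqrt n}.
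\end{equation}
The upper bound on $k$ is only a convenience. The symbol $\lesssim$ hides constants independent of $n,M,k$, and ``with high probability'' means with probability $1-o(1)$. If $W_0$ is the matrix with rows $w_i$, then with high probability
\begin{equation}\label{eq:weights}
n/2\le|w_i|^2\le2n\ \text{ for all } i,\qquad \op{W_0}^2\lesssim n+k .
\end{equation}
We also record some properties of the inputs. Here $X_S$ consists of the rows of $X$ indexed by $S$.

\begin{lemma}\label{lem:data}
There is a constant $C_1$ such that, for $\lambda^2=C_1\ell/n$, the following hold with probability $1-O(1/M)$.
\begin{enumerate}
\item[(a)] $\op X^2\lesssim M/n$, and $\op{X_S}^2\lesssim1+|S|\ell/n$ for every $S\subset[M]$.
\item[(b)] For every unit vector $e$, $\ \sum_a(e\cdot x_a)^2\mathbf 1\{|e\cdot x_a|>\lambda\}\lesssim1$.
\item[(c)] $M\|g\|_2^2\lesssim|g(X)|^2\lesssim M\|g\|_2^2$ for every affine $g$.
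\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $\sqrt n\,x_a$ and $(1,\sqrt n\,x_a)$ are isotropic and sub-Gaussian. Parts (a) and (c) are the standard singular value estimates for matrices with such rows \cite[Theorem 4.6.1]{Ver}, with a union bound over $S$. For (b), let $S$ be the set of indices which contribute to the sum, and let $\Sigma$ be its value. Then $\Sigma\le C+C|S|\ell/n$ by (a), while $|S|\le\Sigma/\lambda^2$. Take $C_1=2C$.
\end{proof}

\section{Results}\label{sec:results}
The width which is needed depends on the low-dimensional structure of the target. For $g\in L^2(\Sph)$, define
$$\chi(g)=\sup_E\Big\|\EE\big[(I-P)g(x)\ \big|\ P_Ex\big]\Big\|_2 ,$$
where $E$ ranges over two-dimensional subspaces of $\RR^n$ and $P_E$ is the orthogonal projection onto $E$. Clearly $\chi(g)\le\|g\|_2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let the pairs $(x_a,y_a)$ be i.i.d.\ and independent of the network, with $\EE e^{|y_1|}\lesssim1$, and put $f^*(x)=\EE[y_1|x_1=x]$. Assume \eqref{eq:regime} and
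\begin{equation}\label{eq:chi}
k\ge\chi(f^*)^2\,\frac{M^2}{n^2}\,\ell^5 .
\end{equation}
Then, for every fixed $T>1$,
$$\sup_{1/T\le t\le T}\Big(\|f_t-\TT_tf_0\|_1+\frac1M\big|f_t(X)-\TT_tf_0(X)\big|^2\Big)\longrightarrow0\quad\text{in probability}.$$
Moreover, the limiting training error $\lim_{t\to\infty}L(u_t)/M$ tends to zero in probability.
\end{theorem}

Condition \eqref{eq:chi} is empty for random centered labels, and for any target in $V$ with added noise. By Lemma \ref{lem:chi} below, it follows from \eqref{eq:regime} when the target is an independent random network of the same width. In these cases $nk\ge M\ell^{15}$ is the only requirement on the width. For every target, \eqref{eq:chi} holds once $k\ge C(M/n)^2\ell^5$.

Theorem \ref{thm:main} transfers Gaussian approximations from the initialization to the trained network.

\begin{corollary}\label{cor:gp}
In the setting of Theorem \ref{thm:main}, fix $t>0$. Let $G$ be a Gaussian process with $\EE\|G\|_2^2\lesssim1$, coupled with the initialization in any way that is independent of the sample. Then
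$$\|f_t-\TT_tG\|_1\le\|f_0-G\|_2+o_\PP(1).$$
Suppose further that $G$ is centered with the covariance of $f_0$, and let $X'$ consist of a fixed number of fresh uniform points. Then for every bounded Lipschitz function $\varphi$,
$$\EE[\varphi(f_t(X'))\,|\,X,y,X']-\EE[\varphi(\TT_tG(X'))\,|\,X,y,X']\longrightarrow0\quad\text{in probability}.$$
\end{corollary}

The smallest possible value of $(\EE\|f_0-G\|_2^2)^{1/2}$ is the functional Wasserstein distance estimated in \cite{EMS,Klu}. This term depends only on the initialization, and we do not claim that it vanishes for polynomial widths. The second assertion needs no such term.

We next drop all assumptions on the structure of the labels. Put $m=\lfloor n/\ell\rfloor$. For $v\in\RR^M$, let $|v|_*$ be the norm of $v$ after deleting its $m$ entries of largest absolute value. Note that $m/M\le n^{-\delta}$.

\begin{theorem}\label{thm:fit}
Assume \eqref{eq:regime}. Let $y$ be any vector with $|y|^2\le M$, possibly depending on $X$ and on the initialization. Then, for $T=\sqrt\ell$,
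$$\frac1T\int_0^T\frac{|r_t|_*^2}M\,dt\longrightarrow0\quad\text{in probability}.$$
\end{theorem}

In particular, for arbitrary labels in $\{\pm1\}$, the flow reaches a network which classifies all but $o(M)$ samples correctly. Both theorems rest on the following estimate.

\begin{theorem}\label{thm:gradient}
Assume \eqref{eq:regime}. With high probability, for all $u$ with $|u|^2\le nk/\ell^{14}$ and all $v\in\RR^M$,
$$|J(u)^\top v|\ge\sqrt\kappa\,|v|_*-o(1)|v| .$$
\end{theorem}

The constant $\sqrt\kappa$ is exactly the one of the infinite network. The radius is within a polylogarithmic factor of $|W_0|$ itself. Finally, the lower bound on $k$ in \eqref{eq:regime} can be improved at most by logarithms.

\begin{proposition}\label{prop:lower}
Let $n^{1+\delta}\le M\le n^{2-\delta}$ and $nk\ell=o(M)$. Let $y_a=f^*(x_a)+\tau Z_a$, where $\|f^*\|_2\lesssim1$, $\tau>0$ is fixed, and the $Z_a$ are independent standard Gaussians. Then, with high probability, $|r_t|_*^2\ge(\tau^2-o(1))M$ for all $t\le n$. In contrast, $|\TT_tf_0(X)-y|^2\le e^{-\kappa t}|r_0|^2$ for all $t$.
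\end{proposition}

\begin{remark}
We prove that the training error vanishes asymptotically, not that it is exactly zero. Our arguments do not cover ReLU, or $M\ge n^2$. We expect that \eqref{eq:chi} is necessary up to logarithms. Heuristically, a quadratic function of one direction creates an instability of rate $M/(n\sqrt k)$ in that direction. We do not prove this.
\end{remark}

\section{The gradient far from initialization}\label{sec:gradient}
For $v\in\RR^M$ and $z\in\RR^n$, put
$$F_v(z)=\sum_{a=1}^Mv_a\,\sigma'(z\cdot x_a)\,x_a,\qquad\text{so that}\qquad|J(u)^\top v|^2=\frac1k\sum_{i=1}^k|F_v(w_i+u_i)|^2 .$$
The field $F_v$ can vary quickly, because $v$ may correlate with a function of a few directions. We show that, apart from a radial term, this variation is confined to a subspace of dimension of order $d:=\lceil M/n\rceil$. We then show that $F_v(w_i)$ is long even after any such subspace is removed.

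\subsection{The exceptional subspace}
The subspace is found by a greedy selection, in the spirit of weak regularity lemmas \cite{FK}. The order of the selection produces a martingale.

\begin{lemma}\label{lem:greedy}
Let $\Psi:\RR^2\to[-1,1]$ be $n$-Lipschitz. With high probability, for every $v\in\RR^M$ there is a subspace $U\subset\RR^n$ of dimension at most $3d$ such that
$$\Big|\sum_av_a\Psi(z\cdot x_a,z'\cdot x_a)(e\cdot x_a)\Big|\lesssim\sqrt\ell\,|v||e|$$
whenever $|z|,|z'|\le n^2$ and $e$ is orthogonal to $U$, $z$ and $z'$.
\end{lemma}
\begin{proof}
Call a sequence $(z_j,z_j',e_j)_{j\le d}$ \emph{triangular} if $|z_j|,|z_j'|\le n^2$ and each $e_j$ is a unit vector orthogonal to
$$E_j=\mathrm{span}\big(\{z_i,z_i':i\le j\}\cup\{e_i:i<j\}\big).$$
For such a sequence, put $\xi(x)=\sum_{j\le d}\Psi(z_j\cdot x,z'_j\cdot x)(e_j\cdot x)$.

Let $x$ be uniform on $\Sph$. The first $j-1$ terms of $\xi(x)$, and the factor $\Psi$ in the $j$-th term, are determined by $P_{E_j}x$. Given this projection, the rest of $x$ is uniform on a sphere of radius at most one, in a space of dimension at least $n/2$. Hence $\EE[e^{\theta e_j\cdot x}|P_{E_j}x]\le e^{\theta^2/n}$ for all real $\theta$. Iterating gives $\EE e^{\theta\xi(x)}\le e^{\theta^2d/n}$, and therefore $\EE e^{n\xi(x)^2/(8d)}\le\sqrt2$. By independence of the inputs,
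$$\PP\Big(|\xi(X)|^2\ge\frac{8d}n(M+s)\Big)\le e^{-s},\qquad s>0 .$$
The set of triangular sequences contains an $n^{-10}$-net of itself of size $e^{O(M\ell)}$. Passing to the net changes $|\xi(X)|$ by $o(1)$. Taking $s$ to be a large multiple of $M\ell$, we get with high probability
\begin{equation}\label{eq:triangular}
|\xi(X)|\le Cd\sqrt\ell\qquad\text{for every triangular sequence.}
\end{equation}

Suppose that, for some $v$, no subspace satisfies the conclusion with this constant $C$. We construct a triangular sequence inductively. The span of the first $j-1$ triples fails to satisfy the conclusion, so there is an admissible $j$-th triple which violates it. After changing the sign of $e_j$ if necessary, the sum over $a$ for this triple exceeds $C\sqrt\ell|v|$. Adding the $d$ inequalities gives $\langle v,\xi(X)\rangle>Cd\sqrt\ell|v|$, which contradicts \eqref{eq:triangular}.
\end{proof}

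Call $v$ \emph{flat} if $|v|\le1$ and $\max_av_a^2\le1/m$.

\begin{lemma}\label{lem:slow}
With high probability, for every flat $v$ there is a subspace $U$ which contains $X^\top v$, has dimension at most $7d$, and satisfies the following for all $|z|,|z'|\le n^2$.
\begin{enumerate}
\item[(a)] If $e\perp U,z$, then $|F_v(z)\cdot e|\lesssim\sqrt\ell\,|e|$.
\item[(b)] If $e\perp U,z,z'$ and $|z-z'|\le2\ell^{-4}\sqrt n$, then $|(F_v(z)-F_v(z'))\cdot e|\lesssim\ell^{-3/2}|e|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:greedy} to $\sigma'(s)/\sup|\sigma'|$, and also to the function $\Psi(s,s')$ obtained by clipping $\ell^2(\sigma'(s)-\sigma'(s'))$ to $[-1,1]$. Let $U$ be spanned by the two resulting subspaces and $X^\top v$. Part (a) follows by taking $z'=z$.

For (b), write $\sigma'(s)-\sigma'(s')=\ell^{-2}\Psi(s,s')+\Psi_1(s,s')$. The first term contributes $O(\ell^{-3/2}|e|)$. The function $\Psi_1$ is bounded and vanishes unless $|s-s'|\gtrsim\ell^{-2}$. So it contributes only on a set $S$ of inputs whose inner product with the unit vector along $z-z'$ is at least $c\ell^2/\sqrt n>\lambda$ in absolute value. Lemma \ref{lem:data}(b) gives $|S|\lesssim n/\ell^4$. By flatness and Lemma \ref{lem:data}(a), this contribution is at most $C\sqrt{|S|/m}\,\op{X_S}|e|\lesssim\ell^{-3/2}|e|$.
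\end{proof}

\subsection{The gradient at initialization}
Put $K=\min(k,\lfloor\sqrt M\rfloor)$, and partition the neurons into blocks whose sizes lie between $K$ and $2K$. By \eqref{eq:regime},
$$n^\delta\le K\le n^{1-\delta/2},\qquad nK\ge M\ell^{15}.$$

\begin{lemma}\label{lem:block}
Fix a block $I$. With high probability the following holds. Let $H\subset[M]$ have size $m$, let $v$ be flat and vanish on $H$, and let $U$ be a subspace which contains $X^\top v$ and has dimension at most $7d$. Let $\Pi$ project onto the orthogonal complement of $U$, $\{x_a\}_{a\in H}$ and $\{w_i\}_{i\in I}$. Then
$$\Big(\frac1{|I|}\sum_{i\in I}|\Pi F_v(w_i)|^2\Big)^{1/2}\ge\sqrt\kappa\,|v|-o(1).$$
\end{lemma}
\begin{proof}
Let $E=\mathrm{span}\{w_i\}_{i\in I}$ and $\nu(x)=(\sigma'(w_i\cdot x)-\sigma_1)_{i\in I}$. Since $\Pi X^\top v=0$, the vectors $\Pi F_v(w_i)$ are the rows of
$$Y=\sum_{a\notin H}v_a\,\nu(x_a)(\Pi x_a)^\top .$$
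We bound $|Y|$ from below for all $U$ of dimension at most $7d$, whether or not they contain $X^\top v$.

We claim that, with high probability,
\begin{equation}\label{eq:nu}
\min_a|\nu(x_a)|^2\ge(\kappa-o(1))|I|,\qquad\max_a|P_Ex_a|=o(1),\qquad\max_{|S|=m}\Big\|\sum_{a\in S}\nu(x_a)\nu(x_a)^\top\Big\|_{op}\lesssim m\ell .
\end{equation}
The first bound is Hoeffding's inequality given $X$. The second follows from concentration on the sphere, since $\dim E=o(n)$.

For the third, condition on the block. With high probability its weight matrix has operator norm $O(\sqrt n)$, so $\nu$ is $O(\sqrt n)$-Lipschitz. Writing $x=g/|g|$ for a standard Gaussian vector $g$, and using that $\sigma'$ is Lipschitz, we also get $\EE|\EE_x\nu(x)|^2\lesssim K/n=o(1)$. By concentration on the sphere, $c\cdot\nu(x)$ thus has bounded sub-Gaussian norm for each unit vector $c\in\RR^I$. Bernstein's inequality, with a union bound over $S$ and a $\frac14$-net of vectors $c$, bounds the norm in \eqref{eq:nu} by $C(K+m\ell)\lesssim m\ell$.

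For flat $v$, the vector $(v_a^2)$ is dominated by a convex combination of the vectors $\mathbf 1_S/m$ with $|S|=m$. Hence
\begin{equation}\label{eq:weighted}
\Big\|\sum_av_a^2\,\nu(x_a)\nu(x_a)^\top\Big\|_{op}\lesssim\ell .
\end{equation}

Fix $H$. Condition on the block, on all projections $P_Ex_a$, and on $\{x_a\}_{a\in H}$. This determines every $\nu(x_a)$ and the event \eqref{eq:nu}. For $a\notin H$ we have $x_a=P_Ex_a+\rho_a\theta_a$, where $\rho_a=1-o(1)$ and the $\theta_a$ are independent and uniform on the unit sphere of $E^\perp$.

Let $E'$ be the orthogonal complement of $E$ and $\{x_a\}_{a\in H}$. Enlarging $U$ only decreases $|Y|$. So we may take $\Pi=P_{E'}-P_{U'}$, where $U'\subset E'$ has dimension $7d$. Fix $v$ and $U'$. As $\Pi$ has rank $(1-o(1))n$,
$$\EE|Y|^2=\sum_{a\notin H}v_a^2\rho_a^2|\nu(x_a)|^2\,\frac{\operatorname{rank}\Pi}{\dim E^\perp}\ge(\kappa-o(1))|I||v|^2 .$$
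By \eqref{eq:weighted}, $|Y|$ is an $O(\sqrt\ell)$-Lipschitz function of $(\theta_a)_{a\notin H}$. The logarithmic Sobolev inequality on a product of spheres \cite{Led} gives $\mathrm{Var}|Y|\lesssim\ell/n$, and
$$\PP\Big(|Y|\le\EE|Y|-\sqrt{K/\ell}\Big)\le e^{-cnK/\ell^2}\le e^{-cM\ell^{13}} .$$
Take $n^{-10}$-nets of the flat vectors supported off $H$, and of the orthonormal $7d$-frames in $E'$. They have $e^{O(M\ell)}$ elements, and passing to them changes $|Y|$ by $o(1)$. A union bound over the nets, and then over the $e^{O(n)}$ sets $H$, finishes the proof.
\end{proof}

\subsection{Moving the neurons}
Lemma \ref{lem:slow}(b) says nothing about the direction in which a neuron moves. During training, this is precisely the direction of its gradient. We get around this by comparing the two positions of the neuron with a third one.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
By Markov's inequality, with high probability the conclusion of Lemma \ref{lem:block} holds for blocks containing all but $o(k)$ neurons. We work on this event, together with \eqref{eq:weights} and the events of Lemmas \ref{lem:data} and \ref{lem:slow}.

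Let $|v|=1$, and let $H$ index its $m$ largest entries in absolute value. Write $v=v'+v''$, with $v''$ supported on $H$ and $v'$ off $H$. Then $v'$ is flat and $|v'|=|v|_*$. Let $U$ be the subspace given by Lemma \ref{lem:slow} for $v'$. Let $\Pi_i$ be the projection in Lemma \ref{lem:block} for the block of $i$, and put $a_i=|\Pi_iF_{v'}(w_i)|$. Lemmas \ref{lem:block} and \ref{lem:slow}(a) give
\begin{equation}\label{eq:ai}
\Big(\frac1k\sum_ia_i^2\Big)^{1/2}\ge\sqrt\kappa\,|v|_*-o(1),\qquad\max_ia_i\lesssim\sqrt\ell .
\end{equation}

Call a neuron \emph{good} if $|u_i|\le\ell^{-6}\sqrt n$ and $|P_{U^\perp}w_i|\ge\sqrt n/2$. The first condition fails for at most $k/\ell^2$ neurons. By \eqref{eq:weights}, $\sum_i|P_Uw_i|^2\lesssim d(n+k)$, so the second fails for at most $Cd(1+k/n)=o(k/\ell^2)$ neurons. Thus the other neurons contribute $O(1/\ell)$ to $\frac1k\sum_ia_i^2$. By \eqref{eq:ai} and the triangle inequality, it suffices to prove
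\begin{equation}\label{eq:good}
|F_v(w_i+u_i)|\ge a_i-C\ell^{-3/2}\qquad\text{for every good } i .
\end{equation}

We may assume that $a_i>0$. Put $e_0=\Pi_iF_{v'}(w_i)/a_i$ and $\gamma=\ell^{-4}\sqrt n$. Choose a unit vector $\omega$ orthogonal to $U,w_i,u_i,e_0$, and set
$$z=w_i+\gamma\omega,\qquad p=P_{U^\perp}w_i,\qquad q=p+\gamma\omega,\qquad\omega'=\omega-\frac{\gamma\,q}{|q|^2}.$$
Then $|\omega'|\le1$ and $\omega'\perp U,z$. Since the neuron is good,
$$|\omega'\cdot(w_i+u_i)|=\gamma\,\frac{|p|^2+p\cdot u_i}{|p|^2+\gamma^2}\ge\frac\gamma4,\qquad|e_0\cdot(w_i+u_i)|=|e_0\cdot u_i|\le\ell^{-6}\sqrt n .$$
So there is $c$ with $|c|\le4\ell^{-2}$ for which $e_1=e_0-c\,\omega'$ is orthogonal to $w_i+u_i$. It is also orthogonal to $U$ and $z$, while $e_0$ is orthogonal to $U$, $w_i$ and $z$. Parts (b), (a) and (b) of Lemma \ref{lem:slow}, in this order, give
\begin{align*}
F_{v'}(w_i+u_i)\cdot e_1&=F_{v'}(z)\cdot e_1+O(\ell^{-3/2})\\
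&=F_{v'}(z)\cdot e_0+O(\ell^{-3/2})\\
&=F_{v'}(w_i)\cdot e_0+O(\ell^{-3/2})=a_i+O(\ell^{-3/2}).
\end{align*}
The vector $F_{v''}(w_i+u_i)$ lies in the span of $\{x_a\}_{a\in H}$, so it is orthogonal to $e_0$. Its norm is at most $C\op{X_H}\lesssim1$, so its inner product with $e_1$ is $O(\ell^{-2})$. Since $|e_1|\le1+4\ell^{-2}$ and $a_i\lesssim\sqrt\ell$, we obtain \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fit}]
We have $\EE L(0)\lesssim M$. By \eqref{eq:energy}, with high probability $|u_t|^2\le M\ell\le nk/\ell^{14}$ for all $t\le T$. Theorem \ref{thm:gradient} and $|r_t|\le|r_0|$ give $\kappa|r_t|_*^2\le2|\dot u_t|^2+o(1)L(0)$. Average over $[0,T]$, and use $\int_0^T|\dot u_t|^2dt\le L(0)$.
\end{proof}

\section{The trained network}\label{sec:trained}
We now work in the setting of Theorem \ref{thm:main}. For each $x$, the variable $f_0(x)$ has bounded sub-Gaussian norm. So $\EE_xe^{|f_0(x)|}\le C_2$ with probability at least $1-C/C_2$. It is enough to argue on this event, with $C_2$ an arbitrary constant.

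Split the initial residual as
$$b=P(f_0-f^*),\qquad\zeta_a=f_0(x_a)-y_a-b(x_a),\qquad r_0=b(X)+\zeta .$$
Given the initialization, the pairs $(x_a,\zeta_a)$ are i.i.d., $\zeta_a$ has bounded sub-exponential norm, and $\EE[\zeta_a|x_a]=(I-P)(f_0-f^*)(x_a)$. In particular, with high probability,
\begin{equation}\label{eq:zeta}
|\zeta|^2+|r_0|^2\lesssim M,\qquad\max_a|\zeta_a|\lesssim\ell .
\end{equation}
We will show that $b$ is removed almost at once, and that $\zeta$ is then memorized at rate $\kappa$.

\subsection{The linear part}
Put $\phi(w,x)=(\sigma'(w\cdot x)-\sigma_1)x-\sigma_2w/n$, and write
$$f(u;\cdot)=f_0+Au+Bu+Q(u),$$
where
$$Au(x)=\frac1{\sqrt k}\sum_is_i\Big(\sigma_1u_i\cdot x+\frac{\sigma_2}n\,u_i\cdot w_i\Big),\qquad Bu(x)=\frac1{\sqrt k}\sum_is_i\,u_i\cdot\phi(w_i,x).$$
Then $Au\in V$, and $Q(u)$ is the remainder in the first order Taylor expansion at $0$. Let $B_Xu=(Bu)(X)$. The next lemma is a version of the kernel estimates of \cite{GMMM,MZ}.

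\begin{lemma}\label{lem:linear}
With high probability, $\op{B_XB_X^\top-\kappa I}=o(1)$, and $\|Bu\|_2^2\le o(1)|u|^2/M$ for all $u$.
\end{lemma}
\begin{proof}
Let $c_j$ be the coefficients of $\sigma'$ in the normalized Hermite basis. Then $c_0=\sigma_1$, $c_1=\sigma_2$ and $\sum_{j\ge1}c_j^2=\kappa$. Let $\Gamma=XX^\top$, let $\circ$ denote the entrywise product, and put $\Gamma_2=\Gamma^{\circ2}-\mathbf 1\mathbf 1^\top/n$. Expanding in Hermite polynomials gives
\begin{equation}\label{eq:kernel}
\bar K:=\EE[B_XB_X^\top|X]=c_1^2\Gamma_2+\sum_{j\ge2}c_j^2\,\Gamma^{\circ(j+1)},\qquad\big(\Theta(x_a,x_{a'})\big)_{a,a'}=\sigma_1^2\Gamma+\frac{\sigma_2^2}n\mathbf 1\mathbf 1^\top+\bar K .
\end{equation}
The degree two case of \cite[Proposition 3]{GMMM} implies that $\EE\op{\Gamma_2-I}\to0$ whenever $M\le n^{2-c}$ for a fixed $c>0$. Entrywise multiplication by a positive semi-definite matrix with unit diagonal does not increase the operator norm. Since $\Gamma^{\circ3}-I=\Gamma\circ(\Gamma_2-I)+\Gamma/n$, we get $\op{\Gamma^{\circ j}-I}\le\op{\Gamma_2-I}+CM/n^2$ for all $j\ge3$. Hence $\op{\bar K-\kappa I}=o(1)$ with high probability.

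Given $X$, the matrix $B_XB_X^\top$ is an average of $k$ i.i.d.\ positive semi-definite matrices. The $i$-th has norm $O(M/n)$ when $|w_i|^2\le2n$. Replace it by zero otherwise, which changes its mean by $O(e^{-cn})$. The matrix Bernstein inequality \cite{Tropp} then gives $\op{B_XB_X^\top-\bar K}\lesssim\sqrt{M\ell/(nk)}$ with high probability. This proves the first claim.

The same proof applies to $M'=\lceil M\ell\rceil$ fresh inputs $X'$. Given the initialization, let $u$ be a unit vector which maximizes $\|Bu\|_2$. By \eqref{eq:weights}, $|B_{X'}u|^2$ is a sum of independent bounded nonnegative terms, with total mean $M'\|Bu\|_2^2$. If this mean exceeds a large enough constant, Chebyshev's inequality gives $|B_{X'}u|^2>2\kappa$ with conditional probability at least $\frac12$. By the first claim, this can happen only for a set of initializations of probability $o(1)$. So $\|Bu\|_2^2\lesssim1/M'$ with high probability.
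\end{proof}

\subsection{The remainder}
The remainder $Q(u)$ need not be small on the ball $|u|^2\lesssim M$. We only need it to be almost uncorrelated with $\zeta$. Since $\zeta$ contains the initial network, we begin with the following bound.

\begin{lemma}\label{lem:chi}
On the event \eqref{eq:weights}, $\chi(f_0)\lesssim1/\sqrt k+\sqrt k/n$.
\end{lemma}
\begin{proof}
Fix a plane $E$ and write $x=z+\sqrt{1-|z|^2}\,\theta$. Here $z=P_Ex$, and $\theta$ is independent of $z$ and uniform on the unit sphere of $E^\perp$. For $|w|^2\le2n$,
$$\big|\sigma(w\cdot x)-\sigma(w\cdot\theta)-\sigma'(w\cdot\theta)(w\cdot z)\big|\lesssim(w\cdot z)^2+|w\cdot\theta||z|^2 .$$
Average over $\theta$. It follows that $\EE[\sigma(w\cdot x)|z]$ is within $C(|P_Ew|^2+1)/n$, in $L^2$, of an affine function. That function is linear if $\sigma$ is odd. Conditioning on $z$ is an average over orthogonal maps, so it commutes with $P$. Summing over the neurons gives
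$$\chi(f_0)\lesssim\sup_E\frac1{n\sqrt k}\sum_i\big(|P_Ew_i|^2+1\big)\lesssim\frac{n+k}{n\sqrt k}.\qedhere$$
\end{proof}

Define the following class of functions, which depends only on the initialization:
$$\HH=\big\{Q(u)+g\ :\ |u|^2\le M\ell,\ g\in V,\ \|g\|_2\le\Lambda\big\},\qquad\Lambda=\ell\Big(1+\frac{M\ell}{n\sqrt k}\Big).$$

\begin{lemma}\label{lem:remainder}
With high probability the following hold.
\begin{enumerate}
\item[(a)] For all $u$ and $\Delta$, $\ |f(u+\Delta;X)-f(u;X)-J(u)\Delta|\lesssim\dfrac{\ell\sqrt M}{n\sqrt k}|\Delta|^2+|\Delta|$.
\item[(b)] $\sup_{h\in\HH}|\langle\zeta,h(X)\rangle|=o(M)$.
\item[(c)] $\sup_{h\in\HH}\big(\|h\|_1-\frac1M\sum_a|h(x_a)|\big)=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Taylor remainder of neuron $i$ at $x_a$ is at most $C\min\{(\Delta_i\cdot x_a)^2,|\Delta_i\cdot x_a|\}$. Use the first bound when $|\Delta_i\cdot x_a|\le\lambda|\Delta_i|$. These terms contribute at most $C\lambda^2|\Delta|^2/\sqrt k$ to each coordinate. For the other terms use the second bound, Cauchy--Schwarz in $i$, and Lemma \ref{lem:data}(b). They contribute a vector of norm $O(|\Delta|)$.

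(b) Condition on an initialization satisfying \eqref{eq:weights}. Let $Y(x)$ be the vector of values of an orthonormal basis of $V$, so that $|Y(x)|^2=\dim V$. Since $\EE[\zeta_aY(x_a)]=0$,
$$\EE\sup_{g\in V,\ \|g\|_2\le\Lambda}|\langle\zeta,g(X)\rangle|\le\Lambda\,\EE\Big|\sum_a\zeta_aY(x_a)\Big|\lesssim\Lambda\sqrt{Mn}=o(M).$$
For $|u|^2\le M\ell$, Taylor's formula gives $|\langle\zeta,Q(u)(X)\rangle|\le|u|^2N/\sqrt k$, where
$$N=\sup_{|z|\le n^2,\ |e|=1}\Big|\sum_a\zeta_a\,\sigma''(z\cdot x_a)(e\cdot x_a)^2\Big| .$$
Replace $\sigma''(z\cdot x)(e\cdot x)^2$ by $\psi(x)=\sigma''(z\cdot x)\min\{(e\cdot x)^2,\lambda^2\}$. By Lemma \ref{lem:data}(b) and \eqref{eq:zeta}, this changes the sum by $O(\ell)$. The function $\psi$ is bounded by $C\lambda^2$ and depends on only two directions. Hence
$$|\EE[\zeta_a\psi(x_a)]|\lesssim\lambda^2\big(\chi(f^*)+\chi(f_0)\big).$$
Apply Bernstein's inequality on an $n^{-10}$-net of pairs $(z,e)$, which has size $e^{O(n\ell)}$. With probability $1-e^{-n}$, all the centered sums on the net are $O(\lambda^2\sqrt{Mn\ell})$. Since $\sigma'''$ is bounded, the net error is negligible. Therefore
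$$\frac{\ell N}{\sqrt k}\lesssim\big(\chi(f^*)+\chi(f_0)\big)\frac{M\ell^2}{n\sqrt k}+\ell^{5/2}\sqrt{\frac M{nk}}=o(1),$$
by \eqref{eq:regime}, \eqref{eq:chi} and Lemma \ref{lem:chi}. This proves (b).

(c) The supremum is nonnegative because $0\in\HH$. By symmetrization and the contraction principle \cite{LT}, its expectation given the initialization is at most $\frac2M\EE\sup_{h\in\HH}\sum_a\eps_ah(x_a)$, where the $\eps_a$ are independent uniform signs. Repeat the proof of (b) with $\eps$ in place of $\zeta$. The part in $V$ was already bounded in expectation. The part $Q(u)$ contributes $o(M)$ outside an event of probability $O(1/M)$. On that event, use $|Q(u)(x)|\lesssim|u|\le\sqrt{M\ell}$. So the expectation is $o(1)$, and Markov's inequality applies.
\end{proof}

\subsection{Identifying the trajectory}
The next proof uses two standard devices from the theory of gradient flows \cite{AGS}. One is the evolution variational inequality. The other is De Giorgi's splitting of the dissipation into speed and slope.

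\begin{proposition}\label{prop:trajectory}
Uniformly for $1/T\le t\le T$,
$$|r_t-e^{-\kappa t}\zeta|^2=o_\PP(M),\qquad\|f_t-f_0+b\|_1=o_\PP(1).$$
Let $g$ be any random function which is independent of the sample and has $\|g\|_2=O_\PP(1)$. Then the same conclusions hold with $\TT_tg$ in place of $f_t$, and $g$ in place of $f_0$, also in the definitions of $r_t$, $b$ and $\zeta$.
\end{proposition}
\begin{proof}
We work on the intersection of the events above. By \eqref{eq:energy} and \eqref{eq:zeta}, we have $|u_t|^2\lesssim M$ and $|r_t|^2\lesssim M$ for $t\le T$.

\medskip\noindent\emph{Step 1: removing $b$.} Write $b(x)=b_0+b_1\cdot x$, where $b_0^2+|b_1|^2/n\lesssim1$. Define $u^*$ by
$$u_i^*=-\frac{s_i}{\sqrt k}\Big(\frac{b_1}{\sigma_1}+\frac{b_0w_i}{\sigma_2}\Big),$$
omitting the second term if $\sigma$ is odd. Then $|u^*|^2\lesssim n$. With high probability, $|\frac1k\sum_iw_i|^2=o(n)$ and $\frac1k\sum_i|w_i|^2=(1+o(1))n$. Substituting in the definition of $A$ gives $\|Au^*+b\|_2=o(1)$. Also, $|B_Xu^*|\lesssim\sqrt n$ by Lemma \ref{lem:linear}. The remainder in Lemma \ref{lem:remainder}(a) is $o(\sqrt M)$ whenever $|\Delta|^2\lesssim n\ell$. Together with Lemma \ref{lem:data}(c), these bounds give $L(u^*)=\frac12|\zeta|^2+o(M)$.

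Put $t_0=n\ell/M=o(1)$. For $t\le t_0$ we have $|u_t|^2\lesssim n\ell$. Convexity of $|\cdot|^2$ and Lemma \ref{lem:remainder}(a) yield
$$\frac d{dt}\,\frac12|u_t-u^*|^2=\langle\nabla L(u_t),u^*-u_t\rangle\le L(u^*)-L(u_t)+o(M).$$
Integrate over $[0,t_0]$, and use that $L(u_t)$ is nonincreasing. This gives
\begin{equation}\label{eq:fast}
L(u_{t_0})\le L(u^*)+\frac{|u^*|^2}{2t_0}+o(M)=\frac12|\zeta|^2+o(M).
\end{equation}

\medskip\noindent\emph{Step 2: correlation with $\zeta$.} Put $h_t=Q(u_t)+Au_t+b$. Then
\begin{equation}\label{eq:split}
f_t-f_0+b=Bu_t+h_t,\qquad r_t=\zeta+B_Xu_t+h_t(X).
\end{equation}
The second identity shows that $|h_t(X)|\lesssim\sqrt M$. Lemmas \ref{lem:remainder}(a) and \ref{lem:data}(c) then give $\|Au_t+b\|_2\lesssim1+M\ell/(n\sqrt k)$. Hence $h_t\in\HH$. Set
$$D=B_X^\top\zeta,\qquad p_t=|\zeta|^2+\langle u_t,D\rangle .$$
By Lemmas \ref{lem:linear} and \ref{lem:remainder}(b),
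\begin{equation}\label{eq:p}
|D|^2=\kappa|\zeta|^2+o(M),\qquad\langle r_t,\zeta\rangle=p_t+o(M).
\end{equation}
By \eqref{eq:zeta}, any $m$ entries of $\zeta$ have norm $o(\sqrt M)$. So $\langle r_t,\zeta\rangle\le|r_t|_*|\zeta|+o(M)$, and Theorem \ref{thm:gradient} gives
\begin{equation}\label{eq:slope}
\sqrt\kappa\,|\zeta|\,|\nabla L(u_t)|\ge\kappa p_t-o(M).
\end{equation}

\medskip\noindent\emph{Step 3: a modulated energy.} Put $\alpha_t=e^{-\kappa t}$ and
$$\mathcal E_t=L(u_t)-\alpha_tp_t+\tfrac12\alpha_t^2|\zeta|^2 .$$
By \eqref{eq:p}, $\mathcal E_t=\frac12|r_t-\alpha_t\zeta|^2+o(M)$. Since $|u_{t_0}|=o(\sqrt M)$, \eqref{eq:fast} gives $\mathcal E_{t_0}\le o(M)$.

We estimate the two halves of the dissipation $-\frac d{dt}L(u_t)=\frac12|\dot u_t|^2+\frac12|\nabla L(u_t)|^2$ separately. By \eqref{eq:p} and \eqref{eq:slope},
\begin{align*}
\tfrac12|\dot u_t|^2&=\tfrac12|\dot u_t+\alpha_tD|^2-\alpha_t\dot p_t-\tfrac\kappa2\alpha_t^2|\zeta|^2+o(M),\\
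\tfrac12|\nabla L(u_t)|^2&\ge\alpha_t\sqrt\kappa\,|\zeta||\nabla L(u_t)|-\tfrac\kappa2\alpha_t^2|\zeta|^2\ge\kappa\alpha_tp_t-\tfrac\kappa2\alpha_t^2|\zeta|^2-o(M).
\end{align*}
On the other hand, $\dot{\mathcal E}_t=\frac d{dt}L(u_t)-\alpha_t\dot p_t+\kappa\alpha_tp_t-\kappa\alpha_t^2|\zeta|^2$. After substitution, the terms involving $p_t$, $\dot p_t$ and $|\zeta|^2$ cancel, leaving
$$\dot{\mathcal E}_t\le-\tfrac12|\dot u_t+\alpha_tD|^2+o(M).$$
Therefore, uniformly for $t_0\le t\le T$,
\begin{equation}\label{eq:rigid}
|r_t-\alpha_t\zeta|^2+\int_{t_0}^t|\dot u_s+\alpha_sD|^2ds=o(M).
\end{equation}
This proves the first assertion.

\medskip\noindent\emph{Step 4: from the sample to the sphere.} By \eqref{eq:rigid}, $u_t$ is within $o(\sqrt M)$ of $-(1-\alpha_t)D/\kappa$. By Lemma \ref{lem:linear}, $B_Xu_t$ is then within $o(\sqrt M)$ of $-(1-\alpha_t)\zeta$. Now \eqref{eq:split} and \eqref{eq:rigid} imply $|h_t(X)|=o(\sqrt M)$. Lemma \ref{lem:remainder}(c) gives $\|h_t\|_1=o(1)$, and Lemma \ref{lem:linear} gives $\|Bu_t\|_2=o(1)$. The second assertion follows from \eqref{eq:split}.

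\medskip\noindent\emph{Step 5: infinite width.} Let $u$ now be a square-integrable $\RR^n$-valued function of a standard Gaussian vector $w$. Define $A$ and $B$ with $\EE_w$ in place of $k^{-1/2}\sum_is_i$. Then $\TT_tg=g+Au_t+Bu_t$, where $u_t$ is the gradient flow of the square loss for this linear model.

We check the inputs to Steps 1--4. We have $B_XB_X^\top=\bar K$, so Lemma \ref{lem:linear} holds by the same proof. The function $u^*(w)=-b_1/\sigma_1-b_0w/\sigma_2$, with the same convention for odd $\sigma$, satisfies $Au^*=-b$. Since $Q=0$, we may take $\HH=\{h\in V:\|h\|_2\le\ell\}$. For this class, Lemma \ref{lem:remainder}(b),(c) uses only the second moment of $\zeta_a$. Finally, \eqref{eq:kernel} gives $|\nabla L(u_t)|\ge(\sqrt\kappa-o(1))|r_t|$, which implies \eqref{eq:slope} directly. So Steps 1--4 apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:trajectory} to $f_t$ and to $\TT_tf_0$. The two applications have the same $b$ and $\zeta$, so the first claim follows from the triangle inequality. For each fixed $t>0$, we also have $2L(u_t)=e^{-2\kappa t}|\zeta|^2+o_\PP(M)$. The second claim follows because $L(u_t)$ is nonincreasing and $|\zeta|^2=O_\PP(M)$.
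\end{proof}

\subsection{Gaussian approximation and optimality}
\begin{proof}[Proof of Corollary \ref{cor:gp}]
By Proposition \ref{prop:trajectory}, $f_t$ and $\TT_tG$ are within $o_\PP(1)$, in $L^1$, of
$$(I-P)f_0+Pf^*\qquad\text{and}\qquad(I-P)G+Pf^*,$$
respectively. The first claim follows since $\|(I-P)(f_0-G)\|_1\le\|f_0-G\|_2$.

The same approximations hold in probability at the fresh points $X'$. Given $X'$, the vector $((I-P)f_0)(X')$ is a normalized sum of $k$ i.i.d.\ centered vectors of fixed dimension. It has the same covariance as $((I-P)G)(X')$. The fourth moments of the summands are bounded uniformly in $X'$, by rotation invariance and the equivalence of the $L^2$ and $L^4$ norms on $V$. Since $k\to\infty$, the central limit theorem gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By \eqref{eq:energy}, with high probability $|u_t|\le n^2$ for all $t\le n$. This ball has a $\frac1n$-net of size $e^{O(nk\ell)}=e^{o(M)}$, and $f(u;x)$ is $O(1)$-Lipschitz in $u$, uniformly in $x$. There are $e^{O(n)}=e^{o(M)}$ ways of deleting $m$ samples.

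Fix a point of the net and a deleted set, and condition on $X$ and the initialization. The squared norm of the remaining residual is $\tau^2$ times a noncentral chi-squared variable with $M-m$ degrees of freedom. It is smaller than $(1-\eps)\tau^2(M-m)$ with probability at most $e^{-\eps^2(M-m)/4}$. A union bound, with $\eps\to0$ slowly, proves the first claim.

For the second, \eqref{eq:kernel} and the estimate following it do not involve $k$. They show that the smallest eigenvalue of $(\Theta(x_a,x_{a'}))_{a,a'}$ is at least $\kappa/2$ with high probability.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.
\bibitem{Arora} S. Arora, S. S. Du, W. Hu, Z. Li, R. Salakhutdinov and R. Wang. On exact computation with an infinitely wide neural net. \emph{NeurIPS}, 2019.
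\bibitem{BGRS} K. Balasubramanian, L. Goldstein, N. Ross and A. Salim. Gaussian random field approximation via Stein's method with applications to wide random neural networks. arXiv:2306.16308.
\bibitem{BMR} P. L. Bartlett, A. Montanari and A. Rakhlin. Deep learning: a statistical viewpoint. \emph{Acta Numerica} 30, 2021.
\bibitem{BAM} S. Bombari, M. H. Amani and M. Mondelli. Memorization and optimization in deep neural networks with minimum over-parameterization. \emph{NeurIPS}, 2022.
\bibitem{BELM} S. Bubeck, R. Eldan, Y. T. Lee and D. Mikulincer. Network size and size of the weights in memorization with two-layers neural networks. \emph{NeurIPS}, 2020.
\bibitem{COB} L. Chizat, E. Oyallon and F. Bach. On lazy training in differentiable programming. \emph{NeurIPS}, 2019.
\bibitem{Dan} A. Daniely. Neural networks learning and memorization with (almost) no over-parameterization. \emph{NeurIPS}, 2020.
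\bibitem{Dan2} A. Daniely. Memorizing Gaussians with no over-parameterization via gradient descent on neural networks. Preprint, 2020.
\bibitem{Du} S. S. Du, X. Zhai, B. P\'oczos and A. Singh. Gradient descent provably optimizes over-parameterized neural networks. \emph{ICLR}, 2019.
\bibitem{EMS} R. Eldan, D. Mikulincer and T. Schramm. Non-asymptotic approximations of neural networks by Gaussian processes. \emph{COLT}, 2021. arXiv:2102.08668.
\bibitem{FHMNP} S. Favaro, B. Hanin, D. Marinucci, I. Nourdin and G. Peccati. Quantitative CLTs in deep neural networks. arXiv:2307.06092.
\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{GMMM} B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari. Linearized two-layers neural networks in high dimension. \emph{Ann. Statist.} 49, 2021.
\bibitem{JGH} A. Jacot, F. Gabriel and C. Hongler. Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS}, 2018.
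\bibitem{Klu} A. Klukowski. Rate of convergence of polynomial networks to Gaussian processes. \emph{COLT}, 2022. arXiv:2111.03175.
\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lee} J. Lee, L. Xiao, S. Schoenholz, Y. Bahri, R. Novak, J. Sohl-Dickstein and J. Pennington. Wide neural networks of any depth evolve as linear models under gradient descent. \emph{NeurIPS}, 2019.
\bibitem{MZ} A. Montanari and Y. Zhong. The interpolation phase transition in neural networks: memorization and generalization under lazy training. \emph{Ann. Statist.} 50, 2022.
\bibitem{MAT} E. Mosig, A. Agazzi and D. Trevisan. Quantitative convergence of trained single layer neural networks to Gaussian processes. Preprint, 2025.
\bibitem{Neal} R. M. Neal. \emph{Bayesian Learning for Neural Networks}. Springer, 1996.
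\bibitem{OS} S. Oymak and M. Soltanolkotabi. Toward moderate overparameterization: global convergence guarantees for training shallow neural networks. \emph{IEEE J. Sel. Areas Inf. Theory} 1, 2020.
\bibitem{Raz} A. Razborov. Improved convergence guarantees for shallow neural networks. arXiv:2212.02323.
\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WAG} L. Wiederhold, N. Ayday and D. Ghoshdastidar. Lifting finite-sample Gaussian approximation of wide neural networks to functional convergence. arXiv:2610.18166.
\end{thebibliography}
\end{document}
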